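\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\bs}{\bar\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Expansive Multisets: The Scaling Window\\ and a Uniform Counting Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
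Let $g_{n,N}=[x^ny^N]\prod_{k\ge1}(1-x^ky)^{-c_k}$ be the number of multisets of size $n$ with $N$ components. For $c_k=h(k)k^{\al-1}\rho^{-k}$, with $h$ slowly varying, $\al>0$ and $\rho<1$, Panagiotou and Ramzews determined $g_{n,N}$ on both sides of a phase transition and asked for the scaling window. We prove one asymptotic formula that holds whenever $N$ and its distance from the largest possible value tend to infinity. It is valid throughout the transition and also for $\rho=1$. We determine the centre, the width and the profile of the window; the profile comes from a Gaussian law exactly when $\sum_k c_k/k^2=\infty$. Regular variation is not needed. Among all sequences for which the partial sums of $c_k\rho^k$ grow polynomially on every scale, we characterize those that satisfy the formula. They include the indicator sequence of the $d$-th powers.
\end{abstract}

{\small\tableofcontents}

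\section{Introduction and Main Results}

\paragraph{Multisets}
Let $\mathcal C$ be a combinatorial class with $c_k$ objects of size $k\in\Nat$. A \emph{$\mathcal C$-multiset} is a finite unordered collection of objects from $\mathcal C$, its \emph{components}, in which repetitions are allowed. Its size is the sum of the sizes of its components. With $C(x)=\sum_{k\ge1}c_kx^k$, the number $g_{n,N}$ of multisets of size $n$ with $N$ components is the coefficient of $x^ny^N$ in
\begin{equation}\label{eq:G}
G(x,y)=\prod_{k\ge1}(1-x^ky)^{-c_k}=\exp\Big\{\sum_{j\ge1}C(x^j)y^j/j\Big\}.
\end{equation}
For $c_k=1$ we count partitions of $n$ into $N$ parts, and for $c_k=k$ plane partitions of $n$ with trace $N$ \cite{Stanley}. We use \eqref{eq:G} to define $g_{n,N}$ for arbitrary real $c_k\ge0$. A sequence is called \emph{expansive} if
\begin{equation}\label{eq:exp}
c_k=h(k)\,k^{\al-1}\rho^{-k},\qquad \al>0,\quad 0<\rho\le1,
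\end{equation}
where $h$ is continuous, eventually positive and slowly varying. For such sequences the total number $\sum_N g_{n,N}$ was determined by Granovsky and Stark \cite{GS}.

The work closest to ours is that of Panagiotou and Ramzews \cite{PR}, who studied $g_{n,N}$ under \eqref{eq:exp} with $\rho<1$. Let $m$ be the least index with $c_m>0$. They found a phase transition at
\begin{equation}\label{eq:Nstar}
N_n^*=\al^{-1}\big(\rho^{-m}\Gamma(\al+1)\big)^{1/(\al+1)}\,n/r_n,\qquad\text{where } r_n^{\al+1}h(r_n)=n.
\end{equation}
Assuming $N,n-mN\to\infty$, they proved one asymptotic formula for $\limsup N/N_n^*<1$ and another for $\liminf N/N_n^*>1$. They posed the description of the scaling window, and of the behaviour inside and outside it, as an open problem. Their method excludes $\rho=1$.

For $\rho=1$ the case $c_k=1$ is classical: Erd\H{o}s and Lehner \cite{EL} treated typical values of $N$, and Szekeres \cite{Sz} obtained formulas that are uniform in $N$. For other sequences, limit laws for the number of components were found by Haselgrove and Temperley \cite{HT} and by Mutafchiev \cite{Mu}. Stark \cite{Stark} determined $g_{n,N}$ for $c_k\sim\mathrm{const}\cdot k^{\al-1}$, under further analytic assumptions, when $N/\ln^3n\to\infty$ and $N=o(n^{\al/(\al+1)})$. The Boltzmann model for partitions into few distinct powers is studied in \cite{PBM}, where the local problem is set aside because of its connection to Waring's problem.

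\paragraph{Our Contribution}
We determine $g_{n,N}$ asymptotically for every expansive sequence and in the whole range of $N$. This solves the problem posed in \cite{PR} and removes the restriction $\rho<1$. We also replace \eqref{eq:exp} by a growth condition on partial sums and two arithmetic conditions. Given the growth condition, the arithmetic conditions turn out to be necessary as well as sufficient.

\subsection{Main Results}

Fix $0<\rho\le1$ and a non-zero sequence of non-negative reals $(c_k)_{k\ge1}$. Set $A(r):=\sum_{k\le r}c_k\rho^k$ and consider the following conditions.
\begin{enumerate}[label=(E\arabic*)]
\item There are $A_0\ge1$ and $0<\al_1\le\al_2$ such that $A_0^{-1}\lambda^{\al_1}\le A(\lambda r)/A(r)\le A_0\lambda^{\al_2}$ for all $\lambda\ge1$, $r\ge m$.
\item There is $p\in\Nat$ such that $\rho^n[x^n]C(x)^p=\cO(A(n)^p/n)$.
\item For all integers $Q\ge2$ and $i$ we have $\liminf_{r\to\infty}A(r)^{-1}\sum_{k\le r,\ k\not\equiv i\ (\mathrm{mod}\ Q)}c_k\rho^k>0$.
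\end{enumerate}
All three hold, with $p=1$, as soon as $c_k\asymp h(k)k^{\al-1}\rho^{-k}$ for large $k$; see Appendix~\ref{app}. They also hold, with $\rho=1$, for the indicator sequence of the $d$-th powers. In that case (E1) is clear, and (E3) follows by looking at $j^d$ for $j\equiv0,1 \pmod Q$. Condition (E2) follows from Hua's theorem, by which $n$ has $\cO(n^{p/d-1})$ representations as a sum of $p=2^d+1$ positive $d$-th powers \cite[Ch.~2]{Vaughan}.

We subtract $m$ from the size of each component and write
\[
\gamma:=c_m,\qquad b_k:=c_{m+k},\qquad M:=n-mN .
\]
For parameters $s>0$ and $\mu$ let $x:=\rho e^{-s}$, $y:=e^{-\mu}x^{-m}$, $q_k:=e^{-\mu}x^k$ and $v_k:=q_k/(1-q_k)^2$. Further, let
\begin{equation}\label{eq:defs}
\Lambda:=\sum_{k\ge1}\frac{kb_kq_k}{1-q_k},\qquad
\nu:=\sum_{k\ge1}\frac{b_kq_k}{1-q_k},\qquad
V_j:=\sum_{k\ge1}k^jb_kv_k,\qquad
\sigma^2:=V_0-\frac{V_1^2}{V_2}.
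\end{equation}
The saddle-point equations $x\partial_x\ln G=n$ and $y\partial_y\ln G=N$ are equivalent to
\begin{equation}\label{eq:saddle}
\Lambda(s,\mu)=M,\qquad \nu(s,\mu)+\frac{\gamma}{e^\mu-1}=N .
\end{equation}
For $N,M\ge1$ they have a unique solution with $s,\mu>0$, see Lemma~\ref{lem:exist}. The Hessian of $\ln G$ with respect to $(\ln x,\ln y)$ has determinant $\Delta:=V_2(\sigma^2+\gamma v_0)$. We also need the solution $\bar s$ of the single equation $\Lambda(\bar s,0)=M$. A bar denotes evaluation at $(\bar s,0)$, so that $\bar x,\bar\nu,\bs,\bar V_2$ depend only on $M$.

The shape of the results depends on which of the two cases
\[
\text{(A)}:\ \sum_{k\ge1}c_k/k^2=\infty\qquad\text{and}\qquad \text{(B)}:\ \sum_{k\ge1}c_k/k^2<\infty
\]
occurs. Under (E1), case (B) forces $\rho=1$. Let $Z_0,Z_1,\dots$ be independent Gamma variables with shapes $b_0=\gamma,b_1,\dots$ and scale $1$. For $u\ge0$ let $W_u$ be standard normal in case (A), and in case (B) let
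\[
W_u:=\sum_{k\ge1}\frac{Z_k-b_k}{\omega k+u},\qquad\text{where } \omega:=\Big(\sum_{k\ge1}b_k/k^2\Big)^{1/2}.
\]
Write $S(u)$ for the variance of $W_u$, so that $S(0)=1$, and $f_u$ for its continuous density. For $u>0$ define
\[
H(u):=\sqrt{2\pi\big(S(u)+\gamma/u^2\big)}\cdot\E\Big[f_u\Big(\frac{\gamma-Z_0}{u}\Big)\Big].
\]
By Lemma~\ref{lem:H}, $H$ extends to a positive continuous function on $[0,\infty]$ with
\begin{equation}\label{eq:Hends}
H(0)=\frac{\sqrt{2\pi}\,\gamma^{\gamma-1/2}e^{-\gamma}}{\Gamma(\gamma)}\qquad\text{and}\qquad H(\infty)=1 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume (E1), and let $(s,\mu)$ be the solution to \eqref{eq:saddle}. Then
\begin{equation}\label{eq:LLT}\tag{LLT}
g_{n,N}\sim H(\mu\bs)\cdot\frac{G(x,y)}{2\pi\sqrt{\Delta}}\cdot x^{-n}y^{-N}\qquad\text{as }\min\{N,\,n-mN\}\to\infty
\end{equation}
holds if and only if (E2) and (E3) hold. In particular, it holds for every expansive sequence with $0<\rho\le1$.
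\end{theorem}

No relation between $N$ and $n-mN$ is assumed. So the Gaussian saddle-point approximation always has the right order of magnitude, and $H$ supplies the missing constant.

The next result locates the transition between the two values in \eqref{eq:Hends}. Set
\[
t:=\frac{N-\bar\nu}{\bs},\qquad T(u):=\frac\gamma u-\int_0^uS(r)\,dr,\qquad F(t):=\frac1{\Gamma(\gamma)}\int_0^\infty r^{\gamma-1}f_0(t-r)\,dr .
\]
The function $T$ decreases strictly from $T(0)=\infty$ to $t_*:=T(\infty)$. We have $t_*=-\infty$ unless $\sum_k b_k/k<\infty$, in which case $t_*=-\omega^{-1}\sum_{k\ge1}b_k/k$. Finally, let
\[
G_{>m}(x):=\prod_{k\ge1}(1-x^k)^{-b_k}\qquad\text{and}\qquad g^>_M:=[x^M]G_{>m}(x).
\]

\begin{theorem}\label{thm:window}
Assume (E1)--(E3). Let $N\ge1$ and $M=n-mN\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item Let $(s,\mu)$ solve \eqref{eq:saddle} and let $u\in[0,\infty]$. Then $\mu\bs\to u$ if and only if $t\to T(u)$. In particular, if $t\to t_*$ and $N\to\infty$, then \eqref{eq:LLT} holds with $H$ replaced by $1$.
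\item If $\liminf t>t_*$, then
\begin{equation}\label{eq:win}\tag{Window}
g_{n,N}\sim F(t)\,\bs^{\gamma-1}\,g^>_M\sim F(t)\,\bs^{\gamma-1}\cdot\frac{G_{>m}(\bar x)}{\sqrt{2\pi\bar V_2}}\cdot\bar x^{-M}.
\end{equation}
For $t\to\infty$ this becomes $g_{n,N}\sim (N-\bar\nu)^{\gamma-1}g^>_M/\Gamma(\gamma)$.
\end{enumerate}
\end{theorem}

In case (A) the profile is $F(t)=(2\pi)^{-1/2}e^{-t^2/4}D_{-\gamma}(-t)$, where $D$ is the parabolic cylinder function. In both cases, if $\gamma=1$ then $F$ is the distribution function of $W_0$. For $c_k=1$ this is the Gumbel law of \cite{EL}.

To describe the window in terms of $n$ alone, let $\hat s$ solve $\Lambda(\hat s,0)+m\nu(\hat s,0)=n$, and put $\hat N_n:=\nu(\hat s,0)$ and $\hat\sigma_n:=\sigma(\hat s,0)$.

\begin{corollary}\label{cor:explicit}
Assume (E1)--(E3). If $n\to\infty$ and $(N-\hat N_n)/\hat\sigma_n\to t_0\in(t_*,\infty)$, then
\[
g_{n,N}\sim F(t_0)\,\hat\sigma_n^{\gamma-1}\,g^>_{n-mN}.
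\]
If \eqref{eq:exp} holds, then the width $\hat\sigma_n$ is as follows.
\begin{enumerate}[label=(\roman*)]
\item For $\rho<1$ we have $\hat N_n\sim N_n^*$ and $\hat\sigma_n^2\sim N_n^*/(\al+1)$.
\item For $\rho=1$ and $\al>2$ we have $\hat\sigma_n^2\sim\Big(\frac{\zeta(\al-1)}{\zeta(\al)}-\frac{\al\,\zeta(\al)}{(\al+1)\zeta(\al+1)}\Big)\hat N_n$.
\item For $\rho=1$ and $\al\le2$ we have $\hat\sigma_n^2\sim\hat s^{-2}\sum_{1\le k\le1/\hat s}b_k/k^2$.
\end{enumerate}
\end{corollary}

Thus the window asked for in \cite{PR} has width of order $\sqrt{N_n^*}$, and the two regimes treated there are contained in $t\to-\infty$ and $t\to\infty$. The centre cannot in general be replaced by $N_n^*$. Indeed, for $c_k=k^{\al-1}\rho^{-k}$ with $\rho<1$ and $\al>2$ we show in Section~\ref{sec:cor} that $(\hat N_n-N_n^*)/\hat\sigma_n\to\infty$.

Theorem~\ref{thm:main} leaves out only bounded $M$ and bounded $N$. These two cases are elementary, and we record them for completeness.

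\begin{proposition}\label{prop:ends}
If $M\ge0$ is fixed and $N\to\infty$, then $g_{n,N}=(g^>_M+o(1))N^{\gamma-1}/\Gamma(\gamma)$. If \eqref{eq:exp} holds, $N\ge1$ is fixed and $n\to\infty$, then
\[
g_{n,N}\sim\frac{\Gamma(\al)^N}{N!\,\Gamma(N\al)}\,h(n)^Nn^{N\al-1}\rho^{-n}.
\]
\end{proposition}

The proofs also give the law of the number $\kappa_n$ of components of a random multiset of size $n$, defined by $\Pr[\kappa_n=N]=g_{n,N}/\sum_jg_{n,j}$.

\begin{corollary}\label{cor:kappa}
Assume (E1)--(E3). Define $\nu_n,\sigma_n,f$ like $\bar\nu,\bs,f_0$, but with $(c_k)_{k\ge1}$ in place of $(b_k)_{k\ge1}$ and $n$ in place of $M$. Then, uniformly in $N$,
\[
\sigma_n\Pr[\kappa_n=N]=f\big((N-\nu_n)/\sigma_n\big)+o(1),
\]
and all moments of $(\kappa_n-\nu_n)/\sigma_n$ converge to those of $f$. In particular, under \eqref{eq:exp} with $\rho<1$ we have $\Var\kappa_n\sim C(z_n)/(\al+1)$, where $z_nC'(z_n)=n$.
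\end{corollary}

For expansive sequences with $\rho<1$, a pointwise version of this local limit law is proved in \cite{PR2}. The asymptotics of the variance is stated there as an open problem.

\subsection{Notes on the Proof \& Perspective}

We use Khinchin's method, in which multiplicities become independent random variables; see \cite{AT,Fr,GS}. As in \cite{PR}, we tune two parameters and use the Poisson representation that corresponds to the right-hand side of \eqref{eq:G}. For $\rho=1$ the terms with $j\ge2$ in \eqref{eq:G} are no longer a small perturbation. We therefore use the term $j=1$ only to bound a characteristic function, and not to approximate the model.

Our main step is a bivariate local limit theorem for the components of size greater than $m$. It holds for all $\mu\ge0$, including $\mu=0$. The phase transition appears only afterwards, when we convolve with the negative binomial law of the number of smallest components. That number fluctuates on the scale $1/\mu$, and the number of the other components on the scale $\bs$. This explains the parameter $\mu\bs$.

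Treating the smallest components as a reservoir is a familiar idea in the theory of the ideal Bose gas \cite{Navez}. Chatterjee and Diaconis \cite{CD} use it rigorously in the canonical ensemble, where the total size is not fixed. The variable $W_0$ and the dichotomy between Gaussian and non-Gaussian fluctuations appear in their work, and for partitions in \cite{HT,Mu}. For critical fluctuations of the free Bose gas see \cite{Vogel}.

\subsection{Plan of the Paper}

Section~\ref{sec:prep} collects facts about the saddle point, the size of a single component and the limit laws. In Section~\ref{sec:strategy} we introduce the model, state the main lemmas, and deduce from them \eqref{eq:LLT} and Theorem~\ref{thm:window}. Section~\ref{sec:proofs} contains the proofs of these lemmas, of the necessity of (E2) and (E3), and of the remaining statements. Appendix~\ref{app} lists the facts on slowly varying functions that we use.

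Condition (E1) is assumed throughout. The letter $a$ denotes a small positive constant that may change from line to line. All constants may depend on the sequence $(c_k)$. To prove a limit statement it suffices to find, in every sequence of parameters, a subsequence along which it holds, and we use this without further comment.

\section{Preparations}\label{sec:prep}

\subsection{The Saddle Point}

Let $B(x):=\sum_{k\ge1}b_kx^k$. By (E1), $B(\rho e^{-s})$ is finite for $s>0$ and tends to infinity as $s\to0$. In particular $\sum_kb_k=\infty$. We abbreviate
\[
\beta:=-\ln x\ge s\qquad\text{and}\qquad \tau:=\sum_{k\ge1}b_kq_k=e^{-\mu}B(x).
\]
For fixed $\mu\ge0$ the function $s\mapsto\Lambda(s,\mu)$ decreases strictly from $\infty$ to $0$, and so does $s\mapsto\nu(s,\mu)$. Hence $\bar s$ and $\hat s$ are well defined, and they tend to $0$ as $M\to\infty$ and $n\to\infty$, respectively.

\begin{lemma}\label{lem:exist}
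For $N,M\ge1$ the system \eqref{eq:saddle} has a unique solution with $s,\mu>0$. If $M\to\infty$, then $s\to0$. If in addition $N\to\infty$, then $\tau\to\infty$.
\end{lemma}
\begin{proof}
The solutions are the critical points of the strictly convex function $-\sum_{k\ge0}b_k\ln(1-q_k)+sM+\mu N$ on $(0,\infty)^2$. This function is at least $-\gamma\ln(1-e^{-\mu})+e^{-\mu}B(x)+s+\mu$. So it tends to infinity at the boundary and at infinity, and it has exactly one critical point.

Since $\Lambda$ decreases in both variables, $s\le\bar s\to0$. If $\mu\le1$, then $\tau\ge B(x)/e$. If $\mu\ge1$, then $N\le2(\gamma+\tau)$. This gives the last claim.
\end{proof}

\subsection{The Size of a Single Component}

Define random variables $\xi$ and $\xi^\circ$ by
\[
\Pr[\xi=k]=b_kx^k/B(x),\qquad \Pr[\xi^\circ=k]=c_kx^k/C(x),\qquad k\ge1 .
\]
Then $\xi$ is distributed like $\xi^\circ-m$ conditioned on $\xi^\circ>m$. The probability of this condition tends to $1$ as $s\to0$.

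\begin{lemma}\label{lem:xi}
As $s\to0$ we have $B(x)\asymp C(x)\asymp A(1/s)\ge as^{-\al_1}$, $\Var\xi\asymp s^{-2}$, and $\E\xi^j\asymp s^{-j}$ for $j=1,2,3$. Moreover, $\limsup_{s\to0}\Pr[\xi\le\eps/s]=\cO(\eps^{\al_1})$ for $0<\eps<1$.
\end{lemma}
\begin{proof}
We have $C(x)\ge A(1/s)/e$. For $0\le j\le3$, (E1) gives
\[
\sum_kk^jc_kx^k\le s^{-j}\sum_{i\ge1}i^je^{1-i}A(i/s)=\cO\big(s^{-j}A(1/s)\big).
\]
This proves the first claim and the upper bounds on the moments. It also shows that $\Pr[\xi^\circ\le1/s]\ge a$, and that $\Pr[\xi^\circ\le\eps/s]\le eA(\eps/s)/A(1/s)=\cO(\eps^{\al_1})$. By (E1) there is a constant $\lambda$ with $A(\lambda/s)\ge2A(2/s)$, so $\Pr[\xi^\circ>2/s]\ge e^{-\lambda}A(2/s)/C(x)\ge a$. The lower bounds on the moments and on the variance follow.
\end{proof}

The next lemma is the only place where (E2) and (E3) enter the proof of \eqref{eq:LLT}. Let $\psi(\theta):=\E e^{\iu\theta\xi}$.

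\begin{lemma}\label{lem:psi}
Assume (E1)--(E3). There are $\delta>0$ and $p_0\in\Nat$ such that for all small $s$
\begin{enumerate}[label=(\roman*)]
\item $1-|\psi(\theta)|\ge a\theta^2/s^2$ for $|\theta|\le\delta s$;
\item $\int_{-\pi}^\pi|\psi(\theta)|^{p_0}d\theta=\cO(s)$;
\item $1-|\psi(\theta)|\ge a$ for $\delta s\le|\theta|\le\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, and define $\|\theta\|\ge0$ by
\[
\|\theta\|^2:=1-|\psi(\theta)|^2=\E\big[1-\cos(\theta(\xi-\xi'))\big]=\tfrac12\,\E\big|1-e^{\iu\theta(\xi-\xi')}\big|^2 .
\]
The function $\|\cdot\|$ is even, $2\pi$-periodic and, by Minkowski's inequality, subadditive. By Lemma~\ref{lem:xi} we have $\|\theta\|^2=\theta^2\Var\xi+\cO(|\theta/s|^3)$. So we can choose $\delta$ such that
\begin{equation}\label{eq:norm}
\|\theta\|\asymp|\theta|/s\quad\text{and}\quad\|\theta\|\le1/2\qquad\text{for }|\theta|\le\delta s .
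\end{equation}
This implies (i).

For (ii), write $d_n^{(p)}:=\rho^n[x^n]C(x)^p$. Since $d^{(2p)}_n\le2A(n)^p\max_{n/2\le k\le n}d_k^{(p)}$, condition (E2) for $p$ implies (E2) for $2p$. We may therefore assume that $p\al_1\ge1$. The sum of $p$ independent copies of $\xi^\circ$ equals $n$ with probability
\[
\frac{d_n^{(p)}e^{-sn}}{C(x)^p}=\cO\Big(\frac{e^{-sn}A(n)^p}{nA(1/s)^p}\Big)=\cO\Big(se^{-sn}\max\big\{(sn)^{p\al_1-1},(sn)^{p\al_2-1}\big\}\Big)=\cO(s).
\]
The same bound follows for $\xi$. Parseval's identity now gives (ii) with $p_0=2p$.

Suppose that (iii) fails. Then along some sequence $s\to0$ there are $\theta$ with $\delta s\le|\theta|\le\pi$ and $\|\theta\|\to0$. For fixed $J$, consider the arcs of length $\delta s$ in $\Real/2\pi\Int$ that are centred at $0,\theta,\dots,J\theta$. By subadditivity and \eqref{eq:norm}, eventually $\|\cdot\|\le3/4$ on all of them. If $J$ is a large enough constant, then (ii) shows that they cannot be disjoint. So along a subsequence
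\[
j\theta=2\pi i+\eta,\qquad |\eta|\le\delta s,
\]
with fixed integers $i$ and $1\le j\le J$. Now $\|\eta\|\le j\|\theta\|\to0$, so $\eta=o(s)$ by \eqref{eq:norm}. Consequently $\|2\pi i/j\|\le\|\theta\|+\|\eta/j\|\to0$. Since $\delta s\le|\theta|\le\pi$, the fraction $i/j$ is not an integer. If $Q\ge2$ is its reduced denominator, we obtain $\Pr[\xi\not\equiv\xi' \pmod Q]\to0$.

On the other hand, (E3) with $r=1/s$ and the bound $C(x)=\cO(A(1/s))$ show that $\xi^\circ$ avoids any given residue class modulo $Q$ with probability at least $a$. The same is then true of $\xi$, which is a contradiction.
\end{proof}

\subsection{The Limit Laws}

The following inequality provides the decay of all characteristic functions that we will meet.

\begin{lemma}\label{lem:prod}
Let $R\ge1$ and let $(\eps_k)_{k\ge1}$ be positive numbers. There is $a>0$ with the following property. If $r_1\ge r_2\ge\cdots$ satisfy $\sum_{k\ge1}b_kr_k=1$ and $r_k\ge\eps_kr_1>0$ for all $k$, then
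\[
\sum_{k\ge1}b_k\ln(1+r_kz)\ge R\ln(1+az)\qquad\text{for all }z\ge0 .
\]
\end{lemma}
\begin{proof}
If $r_1\le1/R$, then concavity gives $\ln(1+r_kz)\ge Rr_k\ln(1+z/R)$, and we sum over $k$. Otherwise fix $k_0$ with $b_1+\dots+b_{k_0}\ge R$, and use that $r_k\ge\eps_{k_0}/R$ for $k\le k_0$.
\end{proof}

\begin{lemma}\label{lem:H}
Each $W_u$ has a bounded continuous density $f_u$, and $u^2S(u)\to\infty$ as $u\to\infty$. The function $H$ is positive and continuous on $(0,\infty)$, with the limits \eqref{eq:Hends}. Moreover, $F(t)>0$ for $t>t_*$.
\end{lemma}
\begin{proof}
The claim about $u^2S(u)$ follows from $\sum_kb_k=\infty$. Let $\chi_u$ be the characteristic function of $W_u/\sqrt{S(u)}$. In case (B), with $r_k:=(\omega k+u)^{-2}/S(u)$,
\[
\ln\chi_u(z)=-\sum_{k\ge1}b_k\big(\ln(1-\iu z\sqrt{r_k})+\iu z\sqrt{r_k}\big).
\]
Lemma~\ref{lem:prod} with $\eps_k=k^{-2}$ gives $|\chi_u(z)|=\cO((1+z^2)^{-2})$, uniformly in $u$. Also $|(\ln\chi_u)''|\le1$, so that $|\chi_u''(z)|\le(1+z^2)|\chi_u(z)|$. Further, $\chi_u(z)$ is continuous in $u$, and it tends to $e^{-z^2/2}$ as $u\to\infty$ because $r_1\to0$. All of this is trivially true in case (A).

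By Fourier inversion, the density $\tilde f_u$ of $W_u/\sqrt{S(u)}$ is bounded and continuous. It depends continuously on $u\in[0,\infty]$ in the supremum norm, where $\tilde f_\infty$ is the standard normal density. Moreover $f_u(w)=\cO(w^{-2})$, uniformly in $u$. Writing $\varphi_\gamma$ for the density of $Z_0$, we have
\[
H(u)=\sqrt{2\pi\Big(1+\frac{\gamma}{u^2S(u)}\Big)}\;\E\tilde f_u\Big(\frac{\gamma-Z_0}{u\sqrt{S(u)}}\Big)
=\sqrt{2\pi(\gamma+u^2S(u))}\;\E\varphi_\gamma(\gamma-uW_u).
\]
The first expression shows that $H$ is continuous and that $H(\infty)=1$. The second shows that $H>0$, since $\Pr[W_u\le0]>0$. As $u\to0$, the event $\{\gamma-uW_u\le\gamma/2\}$ contributes
\[
u^{-1}\int_0^{\gamma/2}\varphi_\gamma(r)f_u\big((\gamma-r)/u\big)\,dr=\cO(u)
\]
to the last expectation. On $[\gamma/2,\infty)$ the function $\varphi_\gamma$ is bounded and continuous. Hence $H(u)\to\sqrt{2\pi\gamma}\,\varphi_\gamma(\gamma)$, as claimed.

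It remains to show that $\Pr[W_0<t]>0$ for $t>t_*$. This is clear in case (A). In case (B) choose $k_0$ with $-\sum_{1\le k\le k_0}b_k/(\omega k)<t$. With positive probability the first $k_0$ terms of $W_0$ sum to less than $t$. Independently of this, the remaining terms have a non-positive sum with positive probability.
\end{proof}

\section{General Proof Strategy}\label{sec:strategy}

\subsection{Proof Setup: the Boltzmann Model}

For technical reasons we allow slightly negative $\mu$. Let $s>0$ and $\mu\ge-\beta/2$, so that $q_k<1$ for $k\ge1$. Let $X_1,X_2,\dots$ be independent negative binomial variables with
\[
\E z^{X_k}=\Big(\frac{1-q_k}{1-q_kz}\Big)^{b_k}.
\]
If $\mu>0$, define a further independent variable $X_0$ by the same formula. We think of $X_k$ as the number of components of size $m+k$. Put
\[
L:=\sum_{k\ge1}kX_k\qquad\text{and}\qquad K:=\sum_{k\ge1}X_k .
\]
Then $\E L=\Lambda$, $\E K=\nu$, $\Var L=V_2$, $\Var K=V_0$ and $\operatorname{Cov}(L,K)=V_1$. So the variables
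\[
\tilde L:=\frac{L-\Lambda}{\sqrt{V_2}}\qquad\text{and}\qquad \tilde K:=\frac{K-\nu}{\sigma}-\frac{V_1}{\sigma\sqrt{V_2}}\,\tilde L
\]
are centred and uncorrelated, and they have variance $1$. By \eqref{eq:G}, for all $s,\mu>0$,
\begin{equation}\label{eq:boltz}
g_{n,N}=G(x,y)\,x^{-n}y^{-N}\Pr[L=M,\ K+X_0=N].
\end{equation}
Let $w_i:=[z^i](1-z)^{-\gamma}\sim i^{\gamma-1}/\Gamma(\gamma)$. Whenever $\Pr[L=M]>0$, define
\[
\pi_j:=\Pr[K=j\mid L=M]\qquad\text{and}\qquad \Sigma:=\sum_{i\ge0}w_ie^{-\mu i}\pi_{N-i}.
\]
Distinguishing the number $i$ of components of size $m$, we obtain
\begin{align}
\Pr[L=M,\ K+X_0=N]&=(1-e^{-\mu})^\gamma\,\Pr[L=M]\cdot\Sigma &&\text{if }\mu>0,\label{eq:conv1}\\
g_{n,N}&=g_M^>\cdot\Sigma=G_{>m}(x)\,x^{-M}\Pr[L=M]\cdot\Sigma &&\text{if }\mu=0.\label{eq:conv2}
\end{align}

\subsection{Proof of the Main Results}

We first state six lemmas, which are proved in Section~\ref{sec:proofs}, and then assemble them. The first one gives the orders of magnitude of the quantities in \eqref{eq:defs}.

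\begin{lemma}\label{lem:moments}
As $s\to0$, uniformly in $\mu\ge-\beta/2$,
\[
\Lambda\asymp\tau/s,\qquad V_2\asymp\tau/s^2,\qquad \sigma^2\asymp V_0\ge\tau .
\]
The terms with $k\le\eps/s$ make up a fraction $\cO(\eps^{\al_1})+o(1)$ of $\Lambda$ and of $V_2$. The sequence $(v_k)_{k\ge1}$ is decreasing and satisfies $v_k\ge x^k(2k)^{-2}v_1$.
\end{lemma}

In particular $\bs\to\infty$ as $M\to\infty$. We call a sequence of parameters $(s,\mu)$ \emph{admissible} if $s\to0$, $\mu\ge-\beta/2$ and $\tau\to\infty$. Below, $\cN$ is a standard normal variable, and in every limit $(\cN,Y)$ the two coordinates are independent.

\begin{lemma}\label{lem:weak}
Consider an admissible sequence.
\begin{enumerate}[label=(\roman*)]
\item If $v_1=o(V_0)$, then $(\tilde L,\tilde K)$ converges in distribution to a pair of independent standard normal variables. In case (A) we always have $v_1=o(V_0)$.
\item In case (B), suppose that $\mu\ge0$ and $\omega\mu/s\to u\in[0,\infty)$. Then $s\sigma/\omega\to\sqrt{S(u)}$, and $(\tilde L,\tilde K)$ converges in distribution to $(\cN,W_u/\sqrt{S(u)})$.
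\end{enumerate}
\end{lemma}

The next lemma expresses these regimes through the single parameter $\mu\bs$.

\begin{lemma}\label{lem:compare}
Let $M\to\infty$, $\mu\ge0$ and $\Lambda(s,\mu)=M$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu\bs\to u\in[0,\infty)$, then $\sigma^2\sim S(u)\bs^2$ and $(\tilde L,\tilde K)\to(\cN,W_u/\sqrt{S(u)})$ in distribution. This remains true if the assumption $\Lambda(s,\mu)=M$ is replaced by $s\sim\bar s$.
\item If $\mu\bs\to\infty$ and $\tau\to\infty$, then $v_0=o(V_0)$.
\end{enumerate}
\end{lemma}

We now come to the local limit theorem. It makes no assumption on how fast $\tau$ grows. Call $(s,\mu)$ \emph{sparse} if $\tau<s^{-\al_1/4}$. By Lemma~\ref{lem:xi}, for $s\to0$ this can only happen if $\mu\to\infty$.

\begin{lemma}\label{lem:llt}
Assume (E1)--(E3) and consider an admissible sequence. Then $s\sigma\sqrt{V_2}\le\tau^{\cO(1)}$. There is a constant $j_0$ such that the following statements hold uniformly in $j\in\Int$, where for sparse parameters we require $j\ge j_0$.
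\begin{enumerate}[label=(\roman*)]
\item $\sup_\ell\Pr[L=\ell,K=j]=\cO\big(1/(\sigma\sqrt{V_2})\big)$.
\item Suppose that $\Lambda=M\in\Nat$ and that $(\tilde L,\tilde K)\to(\cN,Y)$ in distribution, where $Y$ has a continuous density $f_Y$. Then
\[
\sigma\sqrt{2\pi V_2}\,\Pr[L=M,K=j]=f_Y\big((j-\nu)/\sigma\big)+o(1).
\]
\end{enumerate}
For sparse parameters we also have $\Pr[X_0\ge r]=\cO(s^{r\al_1/4})$, uniformly in $r\ge0$.
\end{lemma}

When $\mu\bs$ is bounded, we can add an exponential tail bound and then evaluate $\Sigma$.

\begin{lemma}\label{lem:cond}
Assume (E1)--(E3). Let $\Lambda(s,\mu)=M\to\infty$, $\mu\ge0$ and $\mu\bs\to u\in[0,\infty)$. Then $\Pr[L=M]\sim(2\pi V_2)^{-1/2}$ and, uniformly in $j\in\Int$,
\[
\bs\pi_j=f_u\big((j-\nu)/\bs\big)+o(1)\qquad\text{and}\qquad \bs\pi_j=\cO\big(e^{-a|j-\nu|/\bs}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:conv}
In the setting of Lemma~\ref{lem:cond} put $I:=N-\nu$. If $I/\bs\to r_0\in\Real$, then
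\[
\bs^{1-\gamma}\,\Sigma\to\frac1{\Gamma(\gamma)}\int_0^\infty r^{\gamma-1}e^{-ur}f_u(r_0-r)\,dr .
\]
If $I/\bs\to\infty$ and $\mu I=\cO(1)$, then $\Sigma\sim e^{-\mu I}I^{\gamma-1}/\Gamma(\gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
By Lemma~\ref{lem:exist} the solutions to \eqref{eq:saddle} form an admissible sequence. We may assume that $\mu\bs\to u\in[0,\infty]$. In view of \eqref{eq:boltz} and Lemma~\ref{lem:H}, we have to show that
\begin{equation}\label{eq:goal}
2\pi\sqrt\Delta\,\Pr[L=M,\ K+X_0=N]\to H(u).
\end{equation}
Note that $I=N-\nu=\E X_0=\gamma/(e^\mu-1)$ and $\Var X_0=\gamma v_0$.

Suppose first that $u=\infty$. Then $v_1\le v_0=o(V_0)=o(\sigma^2)$ by Lemmas~\ref{lem:moments} and~\ref{lem:compare}. So $\Delta\sim V_2\sigma^2$, and by Lemma~\ref{lem:weak}(i) we may apply Lemma~\ref{lem:llt}(ii) with a standard normal $Y$. We condition on $X_0$ and take $j=N-X_0$. For sparse parameters, the excluded event $\{X_0>N-j_0\}$ has probability $\cO(s^{(N-j_0)\al_1/4})$. This is negligible, since $N\to\infty$ and in that case $\sigma\sqrt{V_2}\le s^{-\cO(1)}$. Hence
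\[
\sigma\sqrt{2\pi V_2}\,\Pr[L=M,\ K+X_0=N]=\E f_Y\Big(\frac{\E X_0-X_0}{\sigma}\Big)+o(1)\to\frac1{\sqrt{2\pi}},
\]
which is \eqref{eq:goal}.

Next let $0<u<\infty$. Then $\mu\to0$, $I/\bs\to\gamma/u$ and $\Delta\sim V_2\bs^2(S(u)+\gamma/u^2)$. By \eqref{eq:conv1} and Lemmas~\ref{lem:cond} and~\ref{lem:conv},
\[
\bs\sqrt{2\pi V_2}\,\Pr[L=M,\ K+X_0=N]\to\frac{u^\gamma}{\Gamma(\gamma)}\int_0^\infty r^{\gamma-1}e^{-ur}f_u\Big(\frac\gamma u-r\Big)dr=\E f_u\Big(\frac{\gamma-Z_0}{u}\Big),
\]
and \eqref{eq:goal} follows.

Finally let $u=0$. Then $I\sim\gamma/\mu$, $I/\bs\to\infty$ and $\Delta\sim V_2\gamma/\mu^2$. The same lemmas give
\[
\sqrt{2\pi V_2}\,\Pr[L=M,\ K+X_0=N]\sim\mu\,\gamma^{\gamma-1}e^{-\gamma}/\Gamma(\gamma),
\]
and \eqref{eq:goal} follows from \eqref{eq:Hends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
(i) We have $\partial_s\Lambda=-V_2$, $\partial_\mu\Lambda=\partial_s\nu=-V_1$ and $\partial_\mu\nu=-V_0$. So along the curve $\Lambda(s,\mu)=M$ we have $d\nu/d\mu=-\sigma^2$. Write $\sigma_M(\mu)$ for the value of $\sigma$ on this curve. Then \eqref{eq:saddle} says that $t=T_M(\mu\bs)$, where
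\[
T_M(u):=\frac{\gamma}{\bs(e^{u/\bs}-1)}-\int_0^u\frac{\sigma_M(r/\bs)^2}{\bs^2}\,dr .
\]
Lemma~\ref{lem:compare}(i) applies to every convergent sequence of values $r$. Hence the integrand tends to $S(r)$ uniformly on bounded intervals, and $T_M\to T$ pointwise on $(0,\infty)$. We also have $\liminf t\ge t_*$. Indeed, if $t_*$ is finite, then $\bar s\bs\to\omega$ by Lemma~\ref{lem:weak}(ii), and so
\[
t\ge-\bar\nu/\bs\ge-\sum_{k\ge1}b_k/(k\bar s\bs)\to t_* .
\]
Since each $T_M$ is decreasing and $T:[0,\infty]\to[t_*,\infty]$ is a decreasing homeomorphism, the equivalence follows. The last claim of (i) is then contained in Theorem~\ref{thm:main}.

(ii) We use \eqref{eq:conv2} at $(\bar s,0)$, where $I=t\bs$. Lemma~\ref{lem:cond} gives the asymptotics of $g_M^>$. Passing to the limit in that lemma shows that $f_0(w)=\cO(e^{-a|w|})$. Therefore $F$ is continuous, and $F(t)\sim t^{\gamma-1}/\Gamma(\gamma)$ as $t\to\infty$. We may assume that $t$ converges in $(t_*,\infty]$. As $F$ is positive on $(t_*,\infty)$, Lemma~\ref{lem:conv} yields $\Sigma\sim F(t)\bs^{\gamma-1}$.
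\end{proof}

\section{Proofs}\label{sec:proofs}

We will use the representation $X_k=\sum_{j\ge1}jP_{k,j}$, where the $P_{k,j}$ are independent Poisson variables with means $b_kq_k^j/j$. It shows that $\Phi(\theta,\phi):=\E e^{\iu\theta L+\iu\phi K}$ is given by
\begin{equation}\label{eq:Phi}
\Phi(\theta,\phi)=\exp\Big\{\sum_{k,j\ge1}\frac{b_kq_k^j}{j}\big(e^{\iu j(k\theta+\phi)}-1\big)\Big\}.
\end{equation}
We also note that $v_k=\big(2\sinh((\mu+\beta k)/2)\big)^{-2}\le(\mu+\beta k)^{-2}$ and
\begin{equation}\label{eq:dv}
-\partial_\mu\ln v_k=\coth\frac{\mu+\beta k}2\le1+\frac2{\mu+\beta k},\qquad \partial_s v_k=k\,\partial_\mu v_k .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:moments}}

Since $q_k\le e^{-sk/2}$, we have
\begin{equation}\label{eq:kq}
k\le\frac{k}{1-q_k}\le k+\frac2s .
\end{equation}
Moreover $b_kq_k=\tau\Pr[\xi=k]$. So the claims about $\Lambda$ and $V_2$, including those about the terms with $k\le\eps/s$, follow from Lemma~\ref{lem:xi}. Clearly $V_0\ge\tau$ and $\sigma^2\le V_0$. In the other direction,
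\[
V_2\sigma^2=V_0V_2-V_1^2=V_0\min_{z\in\Real}\sum_{k\ge1}b_kv_k(k-z)^2\ge V_0\,\tau\Var\xi\ge aV_0V_2 .
\]
Finally, $q_1\le x^{1/2}$ implies $q_k\ge q_1^{2k}$, and hence $1-q_k\le2k(1-q_1)$. This gives the lower bound on $v_k$. \qed

\subsection{Proof of Lemma~\ref{lem:weak}}

By \eqref{eq:Phi}, the vector $(L,K)$ is compound Poisson. We have $\sum_jj^2q^j\le2q/(1-q)^3$. By \eqref{eq:kq} and Lemma~\ref{lem:xi}, the jump measure of $L$ therefore has third moment $\cO(\tau/s^3)=o(V_2^{3/2})$. Expanding the exponent in \eqref{eq:Phi} to second order shows that $\tilde L\to\cN$ for every admissible sequence.

(i) The jump measure of $K$ has third moment at most
\[
\frac{2V_0}{1-q_1}\le2V_0\sqrt{1+2v_1}=o(V_0^{3/2})=o(\sigma^3).
\]
Also $V_1/(\sigma\sqrt{V_2})\le\sqrt{V_0}/\sigma=\cO(1)$. So the jump measure of any fixed linear combination of $\tilde L$ and $\tilde K$ has third absolute moment $o(1)$, and the same expansion proves the convergence.

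Now consider case (A). If $\rho<1$, then $v_1$ is bounded while $V_0\to\infty$. If $\rho=1$, then $x\to1$ and $V_0/v_1\ge\sum_kb_kx^k/(2k)^2\to\infty$.

(ii) Here $\rho=1$ and $v_k\le(sk)^{-2}$, so dominated convergence gives $s^2V_0/\omega^2\to S(u)$. For fixed $k$, the variable $sX_k/\omega$ converges in distribution to $Z_k/(\omega k+u)$, and the means converge as well. For fixed $k_0$ the variables $K':=\sum_{1\le k\le k_0}X_k$ and $L':=\sum_{k>k_0}kX_k$ are independent, and
\[
\Var\big(s(K-K')\big)\le\sum_{k>k_0}b_k/k^2,\qquad \Var(L-L')\le s^{-2}\sum_{1\le k\le k_0}b_k=o(V_2).
\]
Letting $k_0\to\infty$, we conclude that $(\tilde L,s(K-\nu)/\omega)\to(\cN,W_u)$. We also conclude that the correlation $V_1/\sqrt{V_0V_2}$ of $L$ and $K$ tends to $0$. Thus $\sigma^2\sim V_0$, and the claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:compare}}

We first show that
\begin{equation}\label{eq:ssim}
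\Lambda(s,\mu)=M\ \text{ and }\ \mu\to0\quad\text{imply}\quad s\sim\bar s .
\end{equation}
We have $s\le\bar s\to0$. The $k$-th terms of $\Lambda(s,\mu)$ and $\Lambda(s,0)$ are asymptotically equal, uniformly for $k>\eps/s$. By Lemma~\ref{lem:moments} the other terms make up a fraction $\cO(\eps^{\al_1})+o(1)$ of these sums. Hence $\Lambda(s,0)\sim M=\Lambda(\bar s,0)$. Now \eqref{eq:ssim} follows from
\begin{equation}\label{eq:elastic}
-s\,\partial_s\ln\Lambda=sV_2/\Lambda\asymp1 .
\end{equation}

(i) We have $\mu\to0$, so in either version $s\sim\bar s$ and the parameters are admissible. In case (B), Lemma~\ref{lem:weak}(ii) at $(\bar s,0)$ gives $\bs\sim\omega/\bar s$. So $\omega\mu/s\to u$, and the claim is Lemma~\ref{lem:weak}(ii) at $(s,\mu)$.

In case (A), by Lemma~\ref{lem:weak}(i) we only need to show that $\sigma\sim\bs$. Since $\sigma^2\asymp V_0$, it suffices to prove that $V_j\sim\bar V_j$ for $j=0,1,2$. We first change $s$ and then $\mu$.

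At $\mu=0$, \eqref{eq:dv} gives $|s\,\partial_sV_j|\le2V_j+sV_{j+1}$. Splitting the sum $V_{j+1}$ at $k=1/s$ and using Lemma~\ref{lem:xi}, we get $sV_{j+1}\le V_j+\cO(\tau s^{-j})=\cO(V_j)$. Thus $V_j(s,0)\sim\bar V_j$. Next, Lemma~\ref{lem:weak}(i) at $(\bar s,0)$ shows that $\beta^{-2}\asymp\bar v_1=o(\bs^2)$. Hence $\mu=o(\beta)$, and \eqref{eq:dv} gives $v_k(s,\mu)\sim v_k(s,0)$ uniformly in $k\ge1$.

(ii) If $\mu$ is bounded away from $0$, then $v_0$ is bounded and $V_0\ge\tau\to\infty$. So assume that $\mu\to0$, and thus $s\sim\bar s$. By \eqref{eq:dv} each ratio $v_k/v_0$ increases with $\mu$, and therefore so does $V_0/v_0$. Fix $R>0$. Eventually $\mu\ge R/\bs$, and at the point $(s,R/\bs)$ part (i) gives
\[
V_0/v_0\ge\sigma^2R^2/\bs^2\to R^2S(R).
\]
By Lemma~\ref{lem:H} this limit is arbitrarily large for large $R$. \qed

\subsection{Proof of Lemma~\ref{lem:llt}}

We have $V_0\le\tau/(1-q_1)^2$. For $\mu\ge1$ this is $\cO(\tau)$. For $\mu\le1$ it is $\cO(\tau/s^2)$, and then $\tau\ge as^{-\al_1}$. Together with $V_2\asymp\tau/s^2$ this gives $s\sigma\sqrt{V_2}\le\tau^{\cO(1)}$. Consequently, any error of the form $\cO(se^{-a\tau})$ is $o(1/(\sigma\sqrt{V_2}))$. Let $\delta$ and $p_0$ be as in Lemma~\ref{lem:psi}.

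\medskip\noindent\emph{Step 1: a bound for $|\theta|\le\delta s$.}
By \eqref{eq:Phi},
\[
\Psi(\theta,\phi):=-\ln|\Phi(\theta,\phi)|=\sum_{k,j\ge1}\frac{b_kq_k^j}{j}\big(1-\cos(j(k\theta+\phi))\big).
\]
Keeping only $j=1$ and using Lemma~\ref{lem:psi}(i), we get
\[
\Psi(\theta,\phi)\ge\tau(1-|\psi(\theta)|)\ge aV_2\theta^2 .
\]
On the other hand $\Psi(\theta,0)\le V_2\theta^2/2$. The inequality $1-\cos(z-z')\le2(1-\cos z)+2(1-\cos z')$ therefore yields
\[
\Psi(0,\phi)\le2\Psi(\theta,\phi)+2\Psi(\theta,0)=\cO(\Psi(\theta,\phi)).
\]
So the two variables separate, in the sense that $\Psi(\theta,\phi)\ge a(V_2\theta^2+\Psi(0,\phi))$. For $|\phi|\le\pi$,
\[
\Psi(0,\phi)=\frac12\sum_{k\ge1}b_k\ln\big(1+4v_k\sin^2(\phi/2)\big)\ge\frac12\sum_{k\ge1}b_k\ln\big(1+4v_k\phi^2/\pi^2\big).
\]
By Lemma~\ref{lem:moments} we may apply Lemma~\ref{lem:prod} with $r_k=v_k/V_0$ and $\eps_k=(\rho/2)^k(2k)^{-2}$. Choosing $R$ large, we obtain
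\begin{equation}\label{eq:major}
|\Phi(\theta,\phi)|=\cO\big((1+V_2\theta^2+V_0\phi^2)^{-2}\big)\qquad\text{for }|\theta|\le\delta s,\ |\phi|\le\pi .
\end{equation}

\medskip\noindent\emph{Step 2: removing an exceptional event.}
If $\tau$ grows slowly, then the atom of $(L,K)$ at the origin is much larger than the probabilities that we want to compute. We therefore remove a small event before we invert. Let $P:=\sum_{k\ge1}P_{k,1}$, which is Poisson with mean $\tau$ and independent of $K_2:=K-P$. Put $j_0:=p_0+\lceil4/\al_1\rceil$. We claim that, for the values of $j$ allowed in the lemma,
\begin{equation}\label{eq:exc}
\Pr[K=j,\ P<p_0]=\cO(se^{-\tau/4}).
\end{equation}
We have $\Pr[P<p_0]=\cO(e^{-\tau/2})$, and this suffices if the parameters are not sparse. If they are sparse, put $z:=s^{-\al_1/4}$. Then $\tau<z$ and $e^{-\mu}=\tau/B(x)=\cO(z^{-3})$, so eventually $q_kz\le1/2$ for all $k\ge0$. Hence
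\[
\ln\E z^{K_2}\le\sum_{k\ge1}b_k(q_kz)^2\le z^2e^{-\mu}\tau=\cO(1)\qquad\text{and}\qquad \E z^{X_0}\le2^\gamma .
\]
Markov's inequality gives the claim about $X_0$. It also gives $\Pr[K_2\ge j_0-p_0]=\cO(s)$, and \eqref{eq:exc} follows by independence.

\medskip\noindent\emph{Step 3: the range $|\theta|>\delta s$.}
Let $\Phi^*(\theta,\phi):=\E[e^{\iu\theta L+\iu\phi K};\,P\ge p_0]$. Given $P$, the variable $\sum_kkP_{k,1}$ is a sum of $P$ independent copies of $\xi$, and it is independent of all $P_{k,j}$ with $j\ge2$. Thus
\[
|\Phi^*(\theta,\phi)|\le e^{-\tau}\sum_{i\ge p_0}\frac{(\tau|\psi(\theta)|)^i}{i!}\le\tau^{p_0}|\psi(\theta)|^{p_0}e^{-\tau(1-|\psi(\theta)|)} .
\]
By Lemma~\ref{lem:psi}(ii) and (iii), the integral of this bound over $\delta s\le|\theta|\le\pi$, $|\phi|\le\pi$ is $\cO(se^{-a\tau})$. Moreover $|\Phi-\Phi^*|\le\Pr[P<p_0]$, so replacing $\Phi^*$ by $\Phi$ on $|\theta|\le\delta s$ costs another $\cO(se^{-a\tau})$. Fourier inversion for $\Phi^*$ and \eqref{eq:exc} now give
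\begin{equation}\label{eq:inv}
\Pr[L=\ell,K=j]=\frac1{4\pi^2}\int_{-\delta s}^{\delta s}\int_{-\pi}^{\pi}\Phi(\theta,\phi)e^{-\iu\theta\ell-\iu\phi j}\,d\phi\,d\theta+o\Big(\frac1{\sigma\sqrt{V_2}}\Big).
\end{equation}
Together with \eqref{eq:major} this proves (i).

\medskip\noindent\emph{Step 4: passing to the limit.}
Substitute $\phi=z_2/\sigma$ and $\theta=z_1/\sqrt{V_2}-z_2V_1/(\sigma V_2)$, so that $\theta(L-\Lambda)+\phi(K-\nu)=z_1\tilde L+z_2\tilde K$. For $\ell=M=\Lambda$ the main term in \eqref{eq:inv} becomes
\[
\frac1{4\pi^2\sigma\sqrt{V_2}}\iint\E\big[e^{\iu z_1\tilde L+\iu z_2\tilde K}\big]\,e^{-\iu z_2(j-\nu)/\sigma}\,dz_1\,dz_2 .
\]
The domain of integration eventually contains any given bounded set, because $\sigma\to\infty$, $s\sqrt{V_2}\to\infty$ and $V_1/(\sigma\sqrt{V_2})=\cO(1)$. Further,
\[
z_1^2+z_2^2=\Var(\theta L+\phi K)\le2(V_2\theta^2+V_0\phi^2).
\]
So by \eqref{eq:major} the integrand is $\cO((1+z_1^2+z_2^2)^{-2})$. By dominated convergence, the characteristic function of $(\tilde L,\tilde K)$, restricted to the domain, converges in $L^1(\Real^2)$ to that of $(\cN,Y)$. Fourier inversion for $(\cN,Y)$ gives (ii), uniformly in $j$. \qed

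\subsection{Proof of Lemmas~\ref{lem:cond} and~\ref{lem:conv}}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Here $\mu\to0$, so the parameters are admissible and not sparse. Lemmas~\ref{lem:compare}(i) and~\ref{lem:llt}(ii) give $\sigma\asymp\bs$ and, uniformly in $j$,
\begin{equation}\label{eq:joint}
\bs\sqrt{2\pi V_2}\,\Pr[L=M,K=j]=f_u\big((j-\nu)/\bs\big)+o(1).
\end{equation}
We obtain the tail bound by changing $\mu$. By Lemma~\ref{lem:moments} we have $V_0\ge av_1\asymp(\mu+\beta)^{-2}$. Hence, for a small constant $a_0>0$, both values $\eta=\pm a_0/\sqrt{V_0}$ satisfy $|\eta|\le\min\{1,(\mu+\beta)/2\}$. The parameters $(s,\mu-\eta)$ are then admissible and not sparse. By \eqref{eq:dv}, each $v_k$ with $k\ge1$ changes by a factor of at most $e^3$ between $\mu$ and $\mu-\eta$. So $V_0$, $V_2$ and $\sigma$ keep their orders of magnitude on this interval.

The second derivative of $\eta\mapsto\ln\E_\mu e^{\eta(K-\nu)}$ is $V_0(s,\mu-\eta)$, and therefore $\E_\mu e^{\eta(K-\nu)}=\cO(1)$. Lemma~\ref{lem:llt}(i) at $(s,\mu-\eta)$ now yields
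\[
\Pr\nolimits_\mu[L=M,K=j]=\E_\mu\big[e^{\eta(K-j)}\big]\cdot\Pr\nolimits_{\mu-\eta}[L=M,K=j]=\cO\Big(\frac{e^{-\eta(j-\nu)}}{\bs\sqrt{V_2}}\Big).
\]
We choose the sign of $\eta$ to be that of $j-\nu$. The resulting bound allows us to sum \eqref{eq:joint} over $j$, which gives $\Pr[L=M]\sim(2\pi V_2)^{-1/2}$. Dividing by this probability proves both claims about $\pi_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
We have $w_i=\cO((i+1)^{\gamma-1})$ and, by Lemma~\ref{lem:cond},
\[
\bs\pi_{N-i}=f_u\big((I-i)/\bs\big)+o(1),\qquad \bs\pi_{N-i}=\cO\big(e^{-a|I-i|/\bs}\big).
\]
Let $I/\bs\to r_0\in\Real$. The terms with $i\le\eps\bs$ contribute $\cO(\eps^\gamma)$ to $\bs^{1-\gamma}\Sigma$. Those with $i\ge\bs/\eps$ contribute $\cO(\int_{1/\eps}^\infty r^{\gamma-1}e^{-ar}dr)$. The remaining terms form, up to $o(1)$, a Riemann sum for the claimed integral over $[\eps,1/\eps]$. Letting $\eps\to0$ proves the first statement.

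Now let $I/\bs\to\infty$ and $\mu I=\cO(1)$, so that $\mu\bs\to0$. The terms with $i\le I/2$ contribute $\cO(I^\gamma\bs^{-1}e^{-aI/(2\bs)})=o(I^{\gamma-1})$ to $\Sigma$. For $i>I/2$ we have $w_i=\cO\big(I^{\gamma-1}(1+|i-I|/\bs)^\gamma\big)$. So those of these terms with $|i-I|>R\bs$ contribute
\[
\cO\Big(I^{\gamma-1}\int_R^\infty(1+r)^\gamma e^{-ar}\,dr\Big).
\]
For $|i-I|\le R\bs$ we have $w_ie^{-\mu i}\sim e^{-\mu I}I^{\gamma-1}/\Gamma(\gamma)$ uniformly, and the corresponding $\pi_{N-i}$ sum to $1-\cO(e^{-aR})$. Letting $R\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Necessity in Theorem~\ref{thm:main}, and of Proposition~\ref{prop:ends}}

Both proofs use the cycle index expansion of \eqref{eq:G}, namely
\begin{equation}\label{eq:cycle}
[y^N]G(x,y)=\frac1{N!}\sum_{\varpi}\ \prod_{\text{cycles }\mathfrak z\text{ of }\varpi}C\big(x^{|\mathfrak z|}\big),
\end{equation}
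where $\varpi$ runs over the permutations of $N$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Assume (E1) and \eqref{eq:LLT}. Then there is a fixed $N$ such that, for all large $n$, the two sides of \eqref{eq:LLT} differ by a factor of at most $2$. We evaluate the right-hand side for this $N$ as $n\to\infty$. We use Lemmas~\ref{lem:exist}, \ref{lem:xi}, \ref{lem:H} and~\ref{lem:moments}, which need only (E1).

We have $s\to0$ and $\tau\le N$, so $e^{-\mu}=\tau/B(x)\to0$. Then \eqref{eq:saddle} gives $\tau\to N$ and $s\asymp1/n$. It follows that $V_0\asymp1$, $\Delta\asymp n^2$, $x^{-n}\asymp\rho^{-n}$ and $y^{-1}\asymp A(n)$. Moreover $0\le\ln G(x,y)\le N$ and $H(\mu\bs)\to1$. Altogether
\begin{equation}\label{eq:fixedN}
\rho^ng_{n,N}\asymp A(n)^N/n .
\end{equation}
By \eqref{eq:cycle} we have $[x^n]C(x)^N\le N!\,g_{n,N}$, so (E2) holds with $p=N$.

For (E3) fix $Q\ge2$ and $i$, and let $A'(r)$ be the sum of $c_k\rho^k$ over all $k\le r$ with $k\not\equiv i\pmod Q$. We sum $\rho^ng_{n,N}$ over all $r/2\le n\le r$ with $n\not\equiv Ni\pmod Q$. By \eqref{eq:fixedN} and (E1), the result is at least $aA(r)^N$ for large $r$. We bound it from above with \eqref{eq:cycle}. For the identity permutation, at least one of the $N$ sizes must avoid the class $i$, so its contribution is $\cO(A'(r)A(r)^{N-1})$. Every other permutation has at most $N-1$ cycles and, as $\rho\le1$, contributes $\cO(A(r)^{N-1})$. Hence $A(r)=\cO(A'(r)+1)$. Since $A(r)\to\infty$, this is (E3).
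\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ends}]
The first claim follows from
\[
g_{n,N}=\sum_{0\le j\le M}w_{N-j}\,[x^My^j]\prod_{k\ge1}(1-x^ky)^{-b_k},\qquad N\ge M .
\]
For the second claim, repeated use of \eqref{eq:beta} shows that the identity permutation in \eqref{eq:cycle} gives the stated main term. Consider a permutation with $i<N$ cycles, of lengths $j_1,\dots,j_i$. In every solution of $j_1k_1+\dots+j_ik_i=n$ some $k_l$ is at least $n/N$, and it is determined by the others. So this permutation contributes $\cO(h(n)n^{\al-1}A(n)^{i-1})$ to $\rho^ng_{n,N}$. This is negligible, since $A(n)\asymp h(n)n^\al\to\infty$.
\end{proof}

\subsection{Proof of Corollaries~\ref{cor:explicit} and~\ref{cor:kappa}}\label{sec:cor}

In this section $\mu=0$ throughout.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $\hat M:=\Lambda(\hat s,0)=n-m\hat N_n$, so that $M-\hat M=\cO(\hat\sigma_n)$. By Lemma~\ref{lem:moments} we have $\sigma^2\le V_0\le V_2=\cO(\Lambda^2/\tau)$, and hence $M\sim\hat M$. Now \eqref{eq:elastic} gives $\hat s\sim\bar s$, and Lemma~\ref{lem:compare}(i) gives $\hat\sigma_n\sim\bs$.

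For every fixed $k_0$ we have $V_1\le\cO(s^{-2})+V_2/k_0$. So $d\nu/d\Lambda=V_1/V_2\to0$ as $s\to0$. It follows that $\bar\nu-\hat N_n=o(\hat\sigma_n)$ and $t\to t_0$. The first claim is now \eqref{eq:win}.

From here on we assume \eqref{eq:exp} and write $s=\hat s$.

(i) For $\rho<1$ the sums $\sum_kk^jb_kq_k^2$ are bounded. Hence $\nu=V_0+\cO(1)$ and $\Lambda=V_1+\cO(1)$, and \eqref{eq:riemann} gives
\[
V_j=\sum_{k\ge1}k^jb_kx^k+\cO(1)\sim\rho^{-m}\Gamma(\al+j)\,h(1/s)\,s^{-\al-j},\qquad j=0,1,2 .
\]
Thus $\hat\sigma_n^2\sim\hat N_n/(\al+1)$, $n\sim V_1$ and $\hat N_n\sim ns/\al$. Comparing $n\sim V_1$ with \eqref{eq:Nstar}, we obtain $sr_n\to(\rho^{-m}\Gamma(\al+1))^{1/(\al+1)}$. So $\hat N_n\sim N_n^*$.

(ii) For $\rho=1$ and $\al>2$, \eqref{eq:riemann} gives
\[
\nu\sim\Gamma(\al)\zeta(\al)\,h(1/s)\,s^{-\al}\qquad\text{and}\qquad V_j\sim\Gamma(\al+j)\zeta(\al+j-1)\,h(1/s)\,s^{-\al-j}.
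\]
We substitute this into $\sigma^2=V_0-V_1^2/V_2$.

(iii) We have $v_k=(sk)^{-2}+\cO(1)$ for $k\le1/s$, and $v_k=\cO(q_k)$ for $k>1/s$. Therefore
\[
V_0=s^{-2}\sum_{1\le k\le1/s}b_k/k^2+\cO(\tau),
\]
and by \eqref{eq:small} the error is of smaller order than the main term. In particular $\tau=o(V_0)$. We split $V_1$ at $k=\eps/s$ and apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments} to the first part. This gives
\[
V_1\le\big(\cO(\eps^{\al_1/2})+o(1)\big)\sqrt{V_0V_2}+\cO_\eps(\tau/s).
\]
Since $\tau/s\asymp\sqrt{\tau V_2}=o(\sqrt{V_0V_2})$, we conclude that $\sigma^2\sim V_0$.
\end{proof}

We can now justify the remark after Corollary~\ref{cor:explicit}. Let $c_k=k^{\al-1}\rho^{-k}$ with $\rho<1$ and $\al>2$. The standard estimate $\sum_kk^{\al-1}e^{-sk}=\Gamma(\al)s^{-\al}+\cO(1)$ gives
\[
\hat N_n=\rho^{-1}e^{s}\,\Gamma(\al)s^{-\al}+\cO(1)\qquad\text{and}\qquad n=\rho^{-1}e^{s}\,\Gamma(\al+1)s^{-\al-1}+\cO(1).
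\]
Inserting the second relation into \eqref{eq:Nstar} shows that $\hat N_n=e^{s/(\al+1)}N_n^*+\cO(1)$. So $\hat N_n-N_n^*\asymp s^{1-\al}$, which is of larger order than $\hat\sigma_n\asymp s^{-\al/2}$.

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
The proof of Lemma~\ref{lem:cond} uses the assumptions on $(b_k)_{k\ge1}$ only through Lemmas~\ref{lem:xi} and~\ref{lem:psi}. The proofs of these two lemmas apply equally to $C,\xi^\circ$ in place of $B,\xi$. So Lemma~\ref{lem:cond} holds with $(c_k)_{k\ge1}$ in place of $(b_k)_{k\ge1}$. For $\mu=0$ and $M=n$ we then have $\pi_N=\Pr[\kappa_n=N]$. This proves the local limit law, and the exponential bound gives the convergence of all moments. In particular $\Var\kappa_n\sim\sigma_n^2$.

Under \eqref{eq:exp} with $\rho<1$, the computation in (i) above shows that $\sigma_n^2\sim C(x)/(\al+1)$, where $xC'(x)=n+\cO(1)$. By \eqref{eq:riemann} this implies $\ln(\rho/x)\sim\ln(\rho/z_n)$ and $C(x)\sim C(z_n)$.
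\end{proof}

\appendix
\section{Appendix: Slowly Varying Functions}\label{app}

We use two standard facts about a slowly varying function $h$. First, $h(\lambda r)/h(r)\to1$ as $r\to\infty$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$ \cite[Thm.~1.2.1]{BGT}. Second, Potter's bounds \cite[Thm.~1.5.6]{BGT} state that for every $\eps>0$ and all sufficiently large $r,r'$,
\[
h(r')/h(r)\le2\max\{(r'/r)^\eps,(r/r')^\eps\}.
\]

Let $d_k\sim h(k)k^{\al-1}$ be non-negative, with $\al>0$. By dominated convergence these two facts give $\sum_{k\le r}d_k\sim h(r)r^\al/\al$. The same holds, with an additional factor $1/Q$, for the sum over any residue class modulo $Q$. Together with Potter's bounds this verifies (E1)--(E3) whenever $c_k\rho^k\asymp h(k)k^{\al-1}$ for large $k$.

In the same way, if $\varphi$ is positive and continuous on $(0,\infty)$ and $\varphi(z)=\cO(z^{-\al'}e^{-z/2})$ for some $\al'<\al$, then
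\begin{equation}\label{eq:riemann}
\sum_{k\ge1}d_k\,\varphi(sk)\sim h(1/s)\,s^{-\al}\int_0^\infty z^{\al-1}\varphi(z)\,dz\qquad\text{as }s\to0 .
\end{equation}
If $(\tilde d_k)$ is a second sequence of this kind, with exponent $\tilde\al>0$, then likewise
\begin{equation}\label{eq:beta}
\sum_{0<k<n}d_k\tilde d_{n-k}\sim\frac{\Gamma(\al)\Gamma(\tilde\al)}{\Gamma(\al+\tilde\al)}\,n\,d_n\tilde d_n .
\end{equation}
Finally, $\sum_{\eps r\le k\le r}d_k/k^2\sim h(r)r^{\al-2}\int_\eps^1z^{\al-3}dz$ for every $0<\eps<1$. For $\al\le2$ the integral diverges as $\eps\to0$, and so
\begin{equation}\label{eq:small}
h(r)\,r^{\al}=o\Big(r^2\sum_{k\le r}d_k/k^2\Big)\qquad\text{as }r\to\infty .
\end{equation}

\end{document}
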